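\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Realizing the Harper Hamiltonian in Every Vibrational Band with Fractional Revivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a time-periodic scalar potential that gives non-interacting neutral atoms in one internal state the dynamics of charged particles on a square lattice, at any nonzero flux. Fractional revivals in two interlaced lattices of wells take the place of tunneling. For impenetrable walls, we solve the continuum Schr\"odinger equation without approximation. There is no interband heating, all vibrational bands move identically, and apart from one separate flat band the Floquet Hamiltonian is the arcsine of the Harper Hamiltonian. A longer cycle gives the Harper propagator itself with exponentially small error. For walls of height $V_0$, the additional error is exponentially small in $\sqrt{V_0}$, while the hopping energy remains a fixed fraction of the recoil energy.
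\end{abstract}
\maketitle

A charged particle on a lattice responds to a magnetic field in ways that have no counterpart in free space. Its Hamiltonian, introduced by Harper \cite{Harper}, has the fractal spectrum known as Hofstadter's butterfly \cite{Hofstadter}, and each gap carries a quantized Hall conductance \cite{TKNN}. These effects are largest when a sizable fraction of a flux quantum threads each unit cell, which is out of reach in ordinary crystals.

Atoms in optical lattices reach this regime through light-induced hopping phases \cite{Jaksch}. Miyake \emph{et al.} \cite{Miyake} and Aidelsburger \emph{et al.} \cite{Aidelsburger13} showed that one internal state and far-detuned light are sufficient. They blocked tunneling with a tilt $\Delta$ per site and restored it with a running wave. Chern numbers \cite{Aidelsburger15}, condensation \cite{Kennedy} and a two-atom Laughlin state \cite{Leonard} have since been observed with this method and its variants.

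Laser-assisted tunneling rests on two approximations. The atoms must stay in the lowest band, and the drive must be fast compared with the bare tunneling $J$. Together these require $J\ll\Delta\ll E_{\rm Gap}$, and errors from both sides leave a finite window of frequencies \cite{Sun}. Widening the window takes a deeper lattice, in which $J$ is exponentially smaller. Recent methods treat one side at a time. Pulse sequences \cite{Kum} and nonperturbative drive design \cite{Wang} improve the synthesis of a target Hamiltonian within a tight-binding model. Two-tone drives cancel selected interband resonances \cite{Chen}, and shaped pulses can speed up gates in the lowest band by passing through higher ones \cite{Roth}. Magnetic quantum walks \cite{Sajid,Cedzich} assume ideal steps and have spectra that resemble the butterfly.

Here we give a scheme that needs neither approximation and still uses only a scalar potential acting on one internal state. To our knowledge, it is the first to produce the Harper spectrum and eigenstates exactly in a driven continuum lattice, and the first in which the hopping is the same in all vibrational bands. The work is theoretical and, like the model in Ref.~\cite{Miyake}, concerns non-interacting atoms.

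Three known ideas enter. Wells with a quadratic spectrum have perfect fractional revivals \cite{Aronstein,Loinaz}, an effect used in optics for multimode couplers \cite{Soldano}. A product of two reflections has eigenphases given by the arcsine of an overlap matrix \cite{Szegedy,Childs}, also in the presence of gauge fields \cite{Higuchi}. Quantum signal processing can remove this arcsine \cite{LowChuang,Gilyen}. Our contributions are the potential that joins these ideas, the exact decoupling of the vibrational motion, and the error bound at finite depth.

Our target is the isotropic Harper Hamiltonian
\begin{equation}\label{Harper}
H=-K\sum_{\langle a,b\rangle}\big(e^{i\phi_{ab}}|a\rangle\langle b|+{\rm h.c.}\big),
\end{equation}
where $a$ and $b$ belong to the sublattices $A$ and $B$ of a square lattice. The phases add up to $2\pi\alpha$ around each plaquette. The flux may be rational or irrational, with $0<|\alpha|\le 1/2$.

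Consider an atom of mass $M$ in a plane, and two lattices of period $d$. We set $\hbar=1$, and measure lengths in $d/\pi$ and energies in $E_r=\hbar^2\pi^2/2Md^2$. The kinetic energy is then $-\nabla^2$. The two lattices are
\begin{equation}\label{lattices}
V_A=\frac{g}{\sin^2x}+\frac{g}{\sin^2y},\qquad
V_B=\frac{g}{\cos^2x}+\frac{g}{\cos^2y},
\end{equation}
with $g=\lambda(\lambda-1)$ and $\lambda$ an odd positive integer. For $\lambda=1$, they stand for thin hard walls on the lines where the denominators vanish.

Each lattice divides the plane into square \emph{boxes} of side $\pi$. With both lattices on, every box is cut into four \emph{cells}. The centers of the $A$ and $B$ boxes form a square lattice of spacing $d/\sqrt2$, rotated by $45^\circ$, and these are the sites of Eq.~\eqref{Harper}. Each cell lies in one $A$ box and one $B$ box, so the cells are the bonds.

We specify a position by its cell $c$ and by the distances $\xi,\eta\in(0,\pi/2)$ to the nearest walls of $V_A$. The Hilbert space then factorizes as
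\begin{equation}\label{factor}
L^2(\mathbb R^2)=\ell^2({\rm cells})\otimes L^2\big((0,\pi/2)^2\big).
\end{equation}
The second factor is the vibrational state. Its levels in an isolated cell have energies $4(\nu+\lambda)^2+4(\nu'+\lambda)^2$, with $\nu,\nu'=0,1,\dots$.

The drive alternates between two kinds of steps. In a \emph{revival}, only one lattice is on, for a time $\pi/2$. Any wavefunction in a cell then splits into four mirror images of equal weight, one in each cell of the box. Mirror images have the same $\xi$ and $\eta$, so the vibrational state is untouched. In a \emph{hold}, both lattices are on for a time $\pi/8$, and each cell has a constant energy offset $|\epsilon_c|\le8$. This imprints any desired phase on each cell. One period consists of revivals in $V_A$, $V_A$, $V_B$, $V_B$, each followed by a hold, and lasts $T=5\pi/2$. The offsets are given in Eq.~\eqref{offsets} of the supplementary material, which contains all proofs.

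Our first result is that the propagator of the full continuum problem over one period is
\begin{equation}\label{exact}
U=W\otimes 1,\qquad WG=G\,e^{-iTH_F},
\end{equation}
with
\begin{equation}\label{HF}
H_F=4K\arcsin\frac{H}{4K},\qquad K=\frac{1}{2T}=\frac{E_r}{5\pi}.
\end{equation}
Here $G$ is an explicit isometry from sites to cells, whose matrix elements decay exponentially with distance. There are twice as many cells as sites, and $W=-1$ on the states orthogonal to the range of $G$. These states form a flat band at quasienergy $\pi/T$. It is separated from the rest of the spectrum, because $\|H_F\|\le\pi(1-|\alpha|)/T$.

Equations \eqref{exact} and \eqref{HF} have no correction terms. The remaining quasienergies $\varepsilon$ are exactly the solutions of $4K\sin(\varepsilon/4K)=E$, with $E$ in Hofstadter's spectrum. The Floquet states are the images under $G$ of the Harper eigenstates, and all gaps and Chern numbers carry over. The same equations hold for an arbitrary region with open boundaries, which is defined through the offsets alone, so the edge states are reproduced as well.

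The identity factor in Eq.~\eqref{exact} has no analog in laser-assisted tunneling, where each band has its own $J$. The vibrational state returns after every period, and the motion between cells does not depend on it. A sample spread thermally over many bands therefore shows the same coherent Harper dynamics as a sample in the lowest band. In this respect the scheme resembles ion gates that tolerate thermal motion \cite{Sorensen}. For an ideal Fermi gas, all statements extend to any number of atoms by second quantization.

The arcsine can be removed without changing the lattices. The holds contain two angles $\theta,\theta'$, which equal $\pi$ in Eq.~\eqref{exact}. The propagator keeps the form $W\otimes1$ for all angles, and we may vary them from period to period. Our second result is that for every $0<\kappa<1$ and every $N$ there are angles for which
\begin{equation}\label{linear}
\big\|W_N\cdots W_1G-G\,e^{-i\kappa HNT}\big\|\le Ce^{-\gamma N}.
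\end{equation}
The positive constants $C$ and $\gamma$ depend only on $\kappa$ and $\alpha$, and not on the system size. At the end of each cycle of $N$ periods, the Harper propagator itself is thus obtained to any accuracy, with a hopping energy as close to $K$ as desired.

Exactness in all bands requires singular walls. Under a bounded force, Ehrenfest's theorem lets a sufficiently fast atom cross arbitrarily many cells in one period, whereas $W$ has a finite range. Finite walls can therefore serve only a limited number of bands, and our third result shows that this number can be a fixed fraction of all trapped bands.

Let $\lambda=4p+1$ with $p\ge1$, and let $V_0=(34\lambda)^2$. Replace each of the four terms in Eq.~\eqref{lattices} by a bounded nonnegative function that never exceeds it, and equals it wherever it is at most $V_0$. These functions can be smooth and smaller than $2V_0$. The steps in $\epsilon_c$ may also be smoothed inside the modified strips, keeping the offsets between $-8$ and $8$. For any angles, the resulting one-period propagator $\tilde U$ obeys
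\begin{equation}\label{finite}
\|(\tilde U-U)\psi\|\le 40\,V_0\,2^{-p}\,\|\psi\|
\end{equation}
for all states $\psi$ composed of levels $\nu,\nu'\le\lambda$, in any superposition of cells. These are about one sixteenth of the levels below $V_0$ along each axis. Errors of successive periods at most add.

Since $p$ grows as $\sqrt{V_0}$, the error is exponentially small in $\sqrt{V_0/E_r}$, and $K\approx0.064\,E_r$ does not depend on the depth. Taking $N\propto\sqrt{V_0}$ in Eq.~\eqref{linear} gives the same scaling for the Harper propagator. In the scheme of Ref.~\cite{Miyake}, by comparison, the hopping amplitude is at most $0.59\,J$, and it is $J$ that is exponentially small in $\sqrt{V_0/E_r}$.

These gains have a cost. The wells must be shaped on a scale finer than a cell, which favors projected potentials with a large period and hence a small $E_r$. We have assumed instantaneous switching. The constants in Eq.~\eqref{finite} are not optimized, and the bound becomes small only at depths far above those now in use. It establishes the scaling and does not predict a working depth. Collisions during a revival spoil the factorization, so the extension to interacting atoms remains open. For free fermions, the construction shows that neither interband heating nor high-frequency corrections are intrinsic to making the butterfly and its chiral edge states with a scalar potential.

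\onecolumngrid
\section{Supplementary Material}

We first compute the two kinds of steps. On $(0,\pi)$, let $L=-\partial_x^2+v$ with $v=g/\sin^2x$, where wavefunctions vanish at the walls. This P\"oschl--Teller operator has the complete set of eigenfunctions
\begin{equation}\label{PT}
\sin^\lambda\! x\;C_n^{(\lambda)}(\cos x),\qquad E_n=(n+\lambda)^2,\qquad n=0,1,\dots,
\end{equation}
where $C_n^{(\lambda)}$ is the Gegenbauer polynomial of degree $n$. The parity under the mirror operation $X:x\mapsto\pi-x$ is $(-1)^n$. Because $\lambda$ is odd, $e^{-i\pi E_n/2}$ equals $-i$ for even $n$ and $1$ for odd $n$. This gives the known quarter revival \cite{Aronstein,Loinaz},
\begin{equation}
e^{-i\pi L/2}=\frac{1-X}{2}-i\,\frac{1+X}{2}=e^{-i\pi/4}\,e^{-i\pi X/4}.
\end{equation}

In an $A$ box or a $B$ box, the two mirror operations $X_1$ and $X_2$ permute the four cells and leave $\xi$ and $\eta$ fixed. In the factorization \eqref{factor}, a revival is therefore $Q_A\otimes1$ or $Q_B\otimes1$, where in each box
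\begin{equation}
Q=-i\,e^{-i\pi(X_1+X_2)/4}=-\tfrac i2\,(1-iX_1)(1-iX_2).
\end{equation}
All sixteen matrix elements of $Q$ have modulus $1/2$. Let $Z$ multiply the cells by $\pm1$ in a checkerboard pattern. It anticommutes with $X_1$ and $X_2$, so
\begin{equation}\label{Qdag}
Q^\dagger=-ZQZ .
\end{equation}

During a hold, the potential along $x$ is
\begin{equation}
w=\frac{g}{\sin^2x}+\frac{g}{\cos^2x}=\frac{4g}{\sin^22\xi}.
\end{equation}
The cell Hamiltonian along this axis is thus $4L$ in the variable $2\xi$. Its eigenfunctions are $\sin^\lambda(2\xi)\,C_\nu^{(\lambda)}(\cos2\xi)$, with energies $4(\nu+\lambda)^2$. A hold acts as $D_k\otimes e^{-i\pi L_c/8}$, where $L_c$ is the two-dimensional cell Hamiltonian and $D_k={\rm diag}(e^{-i\pi\epsilon_c/8})$. Offsets $|\epsilon_c|\le8$ produce every diagonal unitary $D_k$. The vibrational factors commute with the revivals. Over four holds they multiply to $e^{-i\pi L_c/2}=1$, since all eigenvalues of $L_c$ are multiples of four. Hence
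\begin{equation}\label{W}
U=W\otimes1,\qquad W=D_4Q_BD_3Q_BD_2Q_AD_1Q_A .
\end{equation}

We next choose the offsets. Let $c_a$ and $c_b$ be the lower left cells of the boxes $a$ and $b$. Let $\Sigma_A$ and $\Sigma_B$ project onto all $c_a$ and all $c_b$, respectively. Define one normalized state per box,
\begin{equation}
|s_a\rangle=Q_A^\dagger|c_a\rangle,\qquad |s_b\rangle=DQ_B^\dagger|c_b\rangle .
\end{equation}
Here $D$ is diagonal, and for the cell $c$ shared by $a$ and $b$ its entry is
\begin{equation}
D_c=\frac{e^{i\phi_{ab}}}{4\,\langle c_a|Q_A|c\rangle\,\langle c|Q_B^\dagger|c_b\rangle}.
\end{equation}
This has modulus one. Neighboring boxes share exactly one cell, so $\langle s_a|s_b\rangle=e^{i\phi_{ab}}/4$. All other pairs of distinct boxes are disjoint.

The projectors onto the states $|s_a\rangle$ and $|s_b\rangle$ are $P_A=Q_A^\dagger\Sigma_AQ_A$ and $P_B=DQ_B^\dagger\Sigma_BQ_BD^\dagger$. We set
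\begin{equation}\label{offsets}
D_1=Ze^{i\theta\Sigma_A},\qquad D_2=D^\dagger Z,\qquad D_3=Ze^{i\theta'\Sigma_B},\qquad D_4=e^{-i(\theta+\theta')/2}DZ .
\end{equation}
By Eq.~\eqref{Qdag}, $ZQ_AD_1Q_A=-e^{i\theta P_A}$ and $DZQ_BD_3Q_BD^\dagger=-e^{i\theta'P_B}$. Equation \eqref{W} becomes
\begin{equation}\label{reflections}
W=e^{i\theta'(P_B-1/2)}\,e^{i\theta(P_A-1/2)} .
\end{equation}

We now relate Eq.~\eqref{reflections} to the Harper Hamiltonian, following the two-reflection argument of Ref.~\cite{Szegedy}. Put $h=-H/4K$, and define the map $\Gamma$ from sites to cells by $\Gamma|a\rangle=|s_a\rangle$ and $\Gamma|b\rangle=|s_b\rangle$. The overlaps found above give $\Gamma^\dagger\Gamma=1+h$.

The hopping matrix of a single plaquette, with unit amplitudes, has eigenvalues $2\cos[\pi(\alpha+j)/2]$ for $j=0,1,2,3$. Its norm is $2\cos(\pi\alpha/2)$. The operator $h$ is $1/8$ of the sum of these matrices, and each site lies in four plaquettes. Therefore $\|h\|\le\cos(\pi\alpha/2)$, and
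\begin{equation}\label{gap}
\vartheta=\arcsin h\qquad\text{satisfies}\qquad\|\vartheta\|\le\frac\pi2\,(1-|\alpha|).
\end{equation}

Let $\Pi_A$ and $\Pi_B$ project onto the sublattices, and let $\tau=\Pi_A-\Pi_B$. Then $\tau$ anticommutes with $h$ and $\vartheta$, and commutes with $\cos\vartheta=\sqrt{1-h^2}$. Define
\begin{equation}
G=\Gamma\Pi_A+i\,\Gamma(1-h)(\cos\vartheta)^{-1}\Pi_B .
\end{equation}
Using $\Gamma^\dagger\Gamma=1+h$, the $AA$, $AB$ and $BB$ blocks of $G^\dagger G$ are
\begin{equation}
\Pi_A(1+h)\Pi_A=\Pi_A,\qquad i\,\Pi_A\cos\vartheta\,\Pi_B=0,\qquad \Pi_B(1-h)\Pi_B=\Pi_B ,
\end{equation}
so $G$ is an isometry. Since $h\Pi_B=\Pi_Ah\Pi_B$, we also have
\begin{equation}
Ge^{i\vartheta}\Pi_B=G(\cos\vartheta+ih)\Pi_B=i\Gamma(1-h)\Pi_B+i\Gamma h\Pi_B=i\Gamma\Pi_B .
\end{equation}
It follows that $P_A=\Gamma\Pi_A\Gamma^\dagger=G\Pi_AG^\dagger$ and $P_B=\Gamma\Pi_B\Gamma^\dagger=Ge^{i\vartheta}\Pi_Be^{-i\vartheta}G^\dagger$. Inserting these into Eq.~\eqref{reflections} gives
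\begin{equation}\label{WG}
WG=G\;e^{i\vartheta}e^{-i\theta'\tau/2}e^{-i\vartheta}e^{i\theta\tau/2}.
\end{equation}

For $\theta=\theta'=\pi$, the right side is $Ge^{i\vartheta}\tau e^{-i\vartheta}\tau=Ge^{2i\vartheta}$. With $K=1/2T$ we have $TH_F=-2\vartheta$, which proves Eqs.~\eqref{exact} and \eqref{HF}. Both projectors vanish on the orthogonal complement of the range of $G$, so $W=-1$ there. The bound on $\|H_F\|$ is Eq.~\eqref{gap}.

To impose open boundaries, omit the sites outside the desired region from $\Sigma_A$ and $\Sigma_B$. Then $h$ is replaced by its restriction to the region. Its norm can only decrease, and the argument is unchanged.

The power series of $(1-h^2)^{-1/2}$ converges geometrically, so the matrix elements of $G$ decay exponentially. This fixes the Chern numbers. For a projector $P$ onto the states below a gap of $H$, the Chern number is the index of $P\Phi P$, where $\Phi$ multiplies by the phase $e^{i\arg(x+iy)}$ about a generic point \cite{Avron}. Let $\Phi'$ be the corresponding operator on cells. The exponential decay makes $\Phi'G-G\Phi$ compact, so $GPG^\dagger$ has the same index as $P$.

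\medskip

We turn to Eq.~\eqref{linear}. Substituting $e^{-i\vartheta}=e^{-i\pi\tau/2}e^{i\vartheta}e^{i\pi\tau/2}$ in Eq.~\eqref{WG} shows that one period acts on the sites as $e^{i\vartheta}e^{i\chi\tau}e^{i\vartheta}e^{i\chi'\tau}$, with $\chi$ and $\chi'$ arbitrary. A period with $\theta'=0$ acts as $e^{i\theta\tau/2}$. With $N$ periods we can therefore produce any product
\begin{equation}\label{QSP}
\mathcal M=e^{i\chi_0\tau}\prod_{j=1}^{k}e^{i\vartheta}e^{i\chi_j\tau},\qquad k=2N-2 .
\end{equation}
The singular value decomposition of $\Pi_Ah\Pi_B$ splits the problem into $2\times2$ blocks. In each block, $\tau$ becomes $\sigma_z$, and the operator $\vartheta$ becomes $\sigma_x$ times a number in $[0,\pi(1-|\alpha|)/2]$, which we also call $\vartheta$. An unpaired zero mode is a diagonal entry of the block with $\vartheta=0$. The target is $e^{i\beta\sin\vartheta\,\sigma_x}$, with $\beta=2\kappa N$.

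We use Theorems 3 and 5 of Ref.~\cite{Gilyen}, which for even $k$ state the following. Let $q_1$ be a real even polynomial of degree at most $k$, and $q_2$ a real odd polynomial of degree at most $k-1$. Suppose that $q_1(z)^2+(1-z^2)q_2(z)^2\le1$ on $[-1,1]$. Then there are phases $\chi_j$ such that, for all $\vartheta\in[0,\pi]$, the matrix \eqref{QSP} is
\begin{equation}
\mathcal M=q_1(\cos\vartheta)+i\sin\vartheta\,q_2(\cos\vartheta)\,\sigma_x+i\,m_y\sigma_y+i\,m_z\sigma_z
\end{equation}
with real functions $m_y,m_z$.

Let $F(\vartheta)$ be a $\pi$-periodic trigonometric polynomial of degree at most $k$, with real Fourier coefficients and $|F|\le1$. It has the form $q_1(\cos\vartheta)+i\sin\vartheta\,q_2(\cos\vartheta)$ with admissible $q_1,q_2$. The norm distance between two SU(2) matrices is the Euclidean distance between their four real coefficients. Hence
\begin{equation}\label{su2}
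\big\|\mathcal M-e^{i\beta\sin\vartheta\,\sigma_x}\big\|^2=2-2\,{\rm Re}\big(Fe^{-i\beta\sin\vartheta}\big)\le2\,\big|F-e^{i\beta\sin\vartheta}\big| .
\end{equation}

It remains to construct $F$. For odd $m$, let $S_m(z)$ be the probability that $m$ independent coins, each showing heads with probability $(1+z)/2$, give a majority of heads. This standard approximation to a step is a polynomial of degree at most $m$. On $[-1,1]$ it obeys
\begin{equation}\label{majority}
0\le S_m\le1,\qquad S_m(z)+S_m(-z)=1,\qquad S_m(-|z|)\le e^{-mz^2/2},
\end{equation}
where the last bound is Hoeffding's inequality \cite{Hoeffding}.

Let $r=\lceil(1+\kappa)N\rceil$, and truncate the Jacobi--Anger series of $e^{i\beta\sin\vartheta}$ to $f(\vartheta)=\sum_{|j|\le r}J_j(\beta)e^{ij\vartheta}$. Shifting the contour in Bessel's integral gives $|J_j(\beta)|\le e^{\beta\sinh\mu-|j|\mu}$ for any $\mu>0$. Since $\kappa<1$, we can fix $\mu$ with $2\kappa\sinh\mu<(1+\kappa)\mu$. Then
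\begin{equation}
\big|f-e^{i\beta\sin\vartheta}\big|\le\delta\equiv\frac{2}{e^\mu-1}\,e^{-N[(1+\kappa)\mu-2\kappa\sinh\mu]} .
\end{equation}

Let $m$ be the largest odd integer with $m\le k-r$, so that $m\ge(1-\kappa)N-4$. We may assume $m\ge1$, since the finitely many smaller $N$ are covered by increasing $C$. Put
\begin{equation}
F(\vartheta)=\frac{f(\vartheta)S_m(\cos\vartheta)+f(\vartheta+\pi)S_m(-\cos\vartheta)}{1+\delta}.
\end{equation}
This is $\pi$-periodic, has real Fourier coefficients and degree at most $k$, and satisfies $|F|\le1$. In every block, $\cos\vartheta\ge\sin(\pi|\alpha|/2)$, so Eq.~\eqref{majority} yields
\begin{equation}
\big|F-e^{i\beta\sin\vartheta}\big|\le2\delta+2\exp\!\big[-\tfrac m2\sin^2(\pi\alpha/2)\big].
\end{equation}
Both terms are exponentially small in $N$. Together with Eq.~\eqref{su2}, this proves Eq.~\eqref{linear}.

\medskip

Finally, we prove Eq.~\eqref{finite}, with $\lambda=4p+1$ and $g=4p\lambda$. The first step is a weighted estimate of Agmon type \cite{Agmon}, which shows that states of bounded energy stay away from the walls. Let $u$ be a combination of the eigenfunctions \eqref{PT} with energies at most $E$. For $0\le j\le p-1$, set $\rho=(\sin x)^{-2j-1}$. Since $u$ vanishes to order $\lambda>2j+1$ at both walls, integration by parts leaves no boundary terms:
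\begin{equation}
{\rm Re}\,\langle\rho^2u,Lu\rangle=\|(\rho u)'\|^2-\|\rho'u\|^2+g\,\Big\|\frac{\rho u}{\sin x}\Big\|^2\ge\big[g-(2j+1)^2\big]\Big\|\frac{\rho u}{\sin x}\Big\|^2 .
\end{equation}
The left side is at most $\|\rho u/\sin x\|\,\|\rho\sin x\,Lu\|$, and $(2j+1)^2\le g/2$. Therefore $\|v^{j+1}u\|\le2\|v^jLu\|$. The function $Lu$ is again a combination of the same eigenfunctions, so iteration gives
\begin{equation}\label{agmon}
\|v^pu\|\le(2E)^p\|u\|,\qquad \|v\,\mathbf 1_{v>V_0}\,u\|\le V_0\Big(\frac{2E}{V_0}\Big)^p\|u\| .
\end{equation}
Rescaling $x$ gives the same inequalities in a cell, with $w$ in place of $v$. For the levels $\nu\le\lambda$ we have $E\le16\lambda^2$, and thus
\begin{equation}\label{agmoncell}
\|w^pu\|\le(32\lambda^2)^p\|u\|,\qquad \|w\,\mathbf 1_{w>V_0}\,u\|\le V_0\,2^{-p}\|u\| .
\end{equation}

We compare true and ideal steps with Duhamel's formula. The error of a step is at most the time integral of $\|(V-\tilde V)\psi(t)\|$, where $V$ and $\tilde V$ are the ideal and true potentials and $\psi(t)$ is the \emph{ideal} evolution. We apply it only to states that contain a bounded number of eigenfunctions in each well. These vanish to order $\lambda\ge5$ at the walls, so they lie in the domains of both Hamiltonians. Different wells have disjoint supports, and a bound for one well therefore holds for any superposition over the lattice.

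In a hold, the ideal state remains in the levels $\nu,\nu'\le\lambda$. Along each axis, cutting off the walls changes the potential by at most $w\mathbf 1_{w>V_0}$. Smoothing the offsets changes it by at most $16\cdot\mathbf 1_{w>V_0}$, which is smaller. By Eq.~\eqref{agmoncell}, the error of one hold is at most
\begin{equation}\label{holderror}
\frac\pi8\cdot4V_0\,2^{-p}\|\psi\|\le2V_0\,2^{-p}\|\psi\| .
\end{equation}

A revival needs one more step, because a state confined to a cell has no bounded energy in the box. Consider one axis and the box $(0,\pi)$, and put $z=\cos x$. The $B$ boxes are equivalent by translation. A state with $\nu\le\lambda$ in both cells has the form
\begin{equation}
\psi=u_+\mathbf 1_{z>0}+u_-\mathbf 1_{z<0},
\end{equation}
where each $u_\pm$ is $\sin^\lambda(2x)$ times a polynomial of degree at most $\lambda$ in $\cos2x$. Extended to the whole box, $u_\pm$ is $\sin^\lambda x$ times a polynomial of degree at most $3\lambda$ in $z$. Its modulus is mirror symmetric, so $\|u_+-u_-\|\le2\|\psi\|$.

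We replace the sharp steps by the polynomial of Eq.~\eqref{majority}, now with $m=13\lambda$:
\begin{equation}
\psi_1=u_+S_m(z)+u_-S_m(-z).
\end{equation}
This state contains only box levels $n\le16\lambda$, whose energies are at most $(17\lambda)^2=V_0/4$. It differs from $\psi$ pointwise by at most $|u_+-u_-|\,e^{-mz^2/2}$. The inequality $s^pe^{-s}\le(p/e)^p$ and the bound $1/z^2\le w/g$ give
\begin{equation}
e^{-mz^2/2}\le\Big(\frac{2p}{e\,m\,g}\Big)^pw^p .
\end{equation}
In each cell, $u_+-u_-$ is a combination of levels $\nu\le\lambda$. Equation \eqref{agmoncell} therefore yields
\begin{equation}
\|\psi-\psi_1\|\le\Big(\frac{64\,p\lambda^2}{e\,m\,g}\Big)^p\,2\|\psi\|=\Big(\frac{16}{13e}\Big)^p\,2\|\psi\|\le2^{1-p}\|\psi\| .
\end{equation}
In particular, $\|\psi_1\|\le2\|\psi\|$.

We apply Duhamel's formula and Eq.~\eqref{agmon} with $E=V_0/4$ to $\psi_1$, and unitarity to $\psi-\psi_1$. The error of a revival along one axis is then at most
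\begin{equation}
2\|\psi-\psi_1\|+\frac\pi2\,V_0\,2^{-p}\|\psi_1\|\le(4+\pi V_0)\,2^{-p}\|\psi\|\le4V_0\,2^{-p}\|\psi\| .
\end{equation}
Both the true and the ideal revival are tensor products over the two axes, so the error in the plane is at most $8V_0\,2^{-p}\|\psi\|$.

Every ideal step preserves the subspace $\nu,\nu'\le\lambda$. The errors of successive steps therefore add, within a period and over any number of periods. Four revivals and four holds, each hold bounded by Eq.~\eqref{holderror}, give $4(8+2)V_0\,2^{-p}\|\psi\|$, which is Eq.~\eqref{finite}.

\end{document}
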